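\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\J{\mathcal{J}}
\def\SS{\mathcal{S}}
\def\up{{\uparrow}}
\def\dn{{\downarrow}}
\def\cs{\mathbin{\#}}

\begin{document}

\title{Plane Curves Are Stably Legendrian Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, up to connected sum with copies of one fixed curve,
classifying immersed plane curves without dangerous self-tangencies
is the same as classifying Legendrian knots of rotation number zero
in the solid torus. The fixed curve only adds trefoil summands to the
conormal knot, and these can be cancelled from any Legendrian knot
that is not a stabilization.
\end{abstract}

\maketitle

\section{Introduction}

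This note compares two classification problems, Arnold's problem for
plane curves and the isotopy problem for Legendrian knots. We will
see that they become equivalent once connected sum with one
particular curve is inverted. By a plane curve we always mean an
oriented immersed circle in $\R^2$.

\begin{definition}
A point where a plane curve is tangent to itself is
\textit{dangerous} if the two branches run in the same direction. A
\textit{safe homotopy} is a regular homotopy during which no such
point occurs.
\end{definition}

A plane curve $C$ with no dangerous points lifts to a Legendrian knot
$K(C)$ in $ST^*\R^2\cong\J^1(S^1)$, its \textit{conormal knot}. This
knot has rotation number $r=0$, and a safe homotopy lifts to a
Legendrian isotopy. Arnold \cite{bib:Ar1} used the lift to study
invariants of safe homotopy, which are called $J^+$-type invariants.
The framed knot type of $K(C)$ was exploited by Goryunov
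\cite{bib:Gor} and by Chmutov, Goryunov, and Murakami \cite{bib:CGM}.
The latter authors also answered a question of Arnold by showing that
every unframed knot type contains a conormal knot. Ng \cite{bib:Ng}
then proved, using contact homology, that the Legendrian type of
$K(C)$ is a strictly finer invariant than its framed type.

Two questions remain. How much of $C$ does the Legendrian type of
$K(C)$ remember, and which Legendrian types occur? The difficulty in
both is that the projection of a Legendrian knot to $\R^2$ usually
has cusps. The $h$-principle for simplifying fronts \cite{bib:AG}
does not remove cusps. The usual source of flexibility for Legendrian
knots is stabilization, but by the theorem of Fuchs and Tabachnikov
\cite{bib:FT}, repeated stabilization erases everything except the
classical invariants. We answer both questions up to a much milder
operation.

A \textit{long curve} is an immersed arc in a box, running from the
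left side to the right side. If $J$ is a long curve, $C\cs J$ is the
result of splicing a small copy of $J$ into $C$. Let $T$ and $T'$ be
the two Legendrian left-handed trefoils with maximal
Thurston--Bennequin number; they have $tb=-6$ and $r=\pm1$
\cite{bib:EH1}. Put
\[
\Lambda=T\cs T'\cs T\cs T'.
\]
Exponents will denote repeated connected sums.

\begin{theorem}[see Section~\ref{ssec:proof}]
\label{thm:main}
There is a long curve $J$ such that $C\mapsto C\cs J$ is well defined
on safe homotopy classes, $K(C\cs J)=K(C)\cs\Lambda$, and the
following hold.
\begin{enumerate}
\item[(a)] If $K(C_0)$ and $K(C_1)$ are Legendrian isotopic, then
$C_0\cs J^N$ and $C_1\cs J^N$ are safely homotopic for all large $N$.
\item[(b)] If $K$ is any Legendrian knot in $ST^*\R^2$ with $r=0$,
then for all large $N$, $K\cs\Lambda^N$ is Legendrian isotopic to the
conormal knot of a plane curve.
\end{enumerate}
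\end{theorem}

Call $C_0$ and $C_1$ \textit{stably safely homotopic} if $C_0\cs J^N$
and $C_1\cs J^N$ are safely homotopic for some $N$. By (a), this
happens exactly when $K(C_0)\cs\Lambda^N$ and $K(C_1)\cs\Lambda^N$
are Legendrian isotopic for some $N$. In contrast to stabilizations,
the summands $\Lambda$ can be cancelled in the cases of most
interest.

\begin{theorem}[see Proposition~\ref{prop:cancel}]
\label{thm:cancel}
Suppose that $K(C_0)$ is not a stabilization; for instance, suppose
that it has nonzero contact homology, or maximal $tb$. Then $C_0$ and
$C_1$ are stably safely homotopic if and only if $K(C_0)$ and
$K(C_1)$ are Legendrian isotopic.
\end{theorem}

These results have consequences in both directions. By
Theorem~\ref{thm:main}(a), any $J^+$-type invariant $f$ for which
$f(C\cs J)$ determines $f(C)$ is a Legendrian invariant of the
conormal knot. Conversely, by Theorem~\ref{thm:main}(b) and
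Proposition~\ref{prop:cancel}, the stable form of Arnold's problem
contains the classification of all Legendrian knots with $r=0$ that
are not stabilizations.

The curve $J$ is explicit, but we do not estimate $N$, and for
stabilized knots we recover the Legendrian type only up to summands
$\Lambda$. One cannot always take $N=0$ in (b). Indeed, in the front
of a conormal knot in $\J^1(S^1)$, right cusps are traversed upwards
and left cusps downwards \cite{bib:Ng}. The Maslov potential therefore
takes at most two values, and the algebra of \cite{bib:NT} has no
generator of degree greater than $1$. But one of Chekanov's knots
\cite{bib:Che} has $r=0$ and linearized homology in degree $2$.

The proof gives a procedure for turning a wave front into a plane
curve. Trading cusps for curls is also the idea behind the
realization theorem of \cite{bib:CGM}; here the trade has to preserve
the Legendrian type and be compatible with isotopy. We prepare for it
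by reordering crossings with safe tangencies, much as in Vogel's
braiding algorithm \cite{bib:Vog}. The trefoils serve to replace the
cusps that cannot be traded, and to cut long arcs into short ones.

Sections~\ref{ssec:fronts} and~\ref{ssec:trefoil} set up notation and
the trefoil pieces. The procedure is described in
Section~\ref{ssec:remove}, and its behavior under isotopy is studied
in Sections~\ref{ssec:moves} and~\ref{ssec:cutters}. We prove the two
theorems in Section~\ref{ssec:proof}.

\section{Results and Proofs}

\subsection{Wave fronts}
\label{ssec:fronts}

Write a point of $ST^*\R^2$ as a point of $\R^2$ together with a unit
vector $e^{i\varphi}$, the \textit{director}; the covector is dual to
the director rotated $90^\circ$ counterclockwise. An oriented
Legendrian knot is then an embedded curve $(\gamma,\varphi)$ with
\[
\gamma'=s\,e^{i\varphi},\qquad (s,\varphi')\neq(0,0),
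\]
for a real function $s$. From now on, its \textit{front} is the curve
$\gamma$ in $\R^2$ together with the directors. We take fronts to be
generic, and consider them up to ambient isotopy of $\R^2$.

The zeros of $s$ are the cusps. They divide the front into
\textit{arcs}, which are \textit{forward} if $s>0$ and
\textit{backward} if $s<0$. A \textit{branch} is a small piece of an
arc. Plane curves are the fronts with $s>0$ everywhere.

\begin{definition}
A cusp is \textit{good} if $\varphi'<0$ there, and \textit{bad} if
$\varphi'>0$. A front is \textit{good} if all of its cusps are good.
Where a branch $B$ crosses a branch $A$, we say that $B$ is
\textit{early} on $A$ if the director of $B$ points to the right of
the director of $A$, and \textit{late} on $A$ otherwise.
\end{definition}

Thus $B$ is early on $A$ exactly when $A$ is late on $B$. Up to sign,
$r$ is the winding number of $(s,\varphi')$ about the origin. So $r=0$
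means that as many bad cusps lead from forward to backward arcs as
from backward to forward arcs.

Two fronts represent Legendrian isotopic knots if and only if they are
related by the following moves \cite{bib:Ar2}:
\begin{itemize}
\item[M1.] birth or death of a swallowtail, which has one crossing and
two cusps, both good or both bad;
\item[M2.] passage of a cusp transversely through another branch;
\item[M3.] passage through a triple point;
\item[M4.] tangency of two branches whose directors are opposite.
\end{itemize}
On plane curves, M3 and M4 generate safe homotopy.

A piece of a front is \textit{flat}, in positively oriented local
coordinates $(x,z)$, if all of its directors have positive $x$
component. It is then an ordinary front for the standard contact
$\R^3$. Forward arcs run to the right and backward arcs to the left,
and a cusp is good exactly when its upper branch is backward. We write
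flat fronts as words, read from left to right with strands numbered
from the top. The letters $l_k$, $r_k$, $\sigma_k$ denote a left cusp,
a right cusp, and a crossing on strands $k,k+1$.

The two swallowtails are $l_1\sigma_2r_1$ and $l_2\sigma_1r_2$. The
first is good on a forward strand and bad on a backward strand, and
the reverse holds for the second. We will use the following pair of M2
moves:
\begin{equation}
\label{eq:slide}
l_1l_2\sigma_1\ \longleftrightarrow\
l_1l_3\sigma_2\sigma_3\sigma_1\ \longleftrightarrow\ l_1l_2\sigma_3.
\end{equation}
In the first move the inner cusp passes through the lower branch of
the outer cusp. In the second, the formerly outer cusp passes through
the upper branch of the other one.

A \textit{coupon} is a flat front in a box, consisting of one curve
with an end on the left side and an end on the right side. It is
forward or backward according to the type of its ends. We write $F+W$
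for a front $F$ with a small copy of a coupon $W$ inserted in a branch
of the same type. On Legendrian knots, this is connected sum with a
knot in $\R^3$.

If we squash $W$ so that its slopes are small, it can slide along its
arc through any crossing by moves M2 and M3. As it does so, the
crossing branch is early on all branches of $W$ or late on all of
them, just as it was on the carrying arc. In the same way, a flat
tangle that takes the place of a cusp can pass through a transverse
branch by moves M2 and M3.

\subsection{The trefoil pieces}
\label{ssec:trefoil}

Consider the front
\[
T=l_1l_3\sigma_2\,l_3\,\sigma_2\sigma_4\,r_3r_1r_1,
\]
oriented so that its top strand is backward. This is the left-handed
trefoil with $tb=-6$, drawn in the manner of \cite{bib:Ng2}. Just after
the third left cusp, the six strands are, from the top,
\[
\text{backward, backward, forward, backward, forward, forward.}
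\]
From this one reads off that each crossing has one forward and one
backward branch, and that the third left cusp is the only bad cusp.

Push the bad cusp down through the two forward strands beneath it,
pull it out to the left, and delete it. This leaves the tangle
\[
Q=l_1l_3\sigma_2\,\sigma_4\sigma_3\sigma_5\sigma_4\,
\sigma_2\sigma_4\,r_3r_1r_1 .
\]
It has two ends on the left, the upper one forward, just like a bad
right cusp. All cusps of $Q$ are good, and no two backward branches of
$Q$ cross. Replacing a bad right cusp by $Q$ is connected sum with
$T$. Reflecting $Q$ in a vertical line and reversing its orientation
gives a tangle $Q'$. It can replace a bad left cusp, and this is
connected sum with $T'$.

Every cusp is flat in suitable coordinates. For any front or coupon
$F$, let $F^+$ be the good front or coupon obtained by replacing each
bad cusp by $Q$ or $Q'$.

\begin{definition}
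Let $Y=(l_2\sigma_1r_2)^+$, as a forward coupon. The \textit{cutter}
is the backward coupon
\[
Z=(l_1\sigma_2\,l_3\,\sigma_2\sigma_4\,r_3r_1)^+ .
\]
For any backward coupon $W$, let $W^\sharp$ be the forward coupon
obtained by inserting $W$ in the backward arc of the good swallowtail
$l_1\sigma_2r_1$.
\end{definition}

So $Y$ comes from a bad swallowtail. The word defining $Z$ is $T$ with
its bottom arc, and the two cusps of that arc, deleted. Each of $Y$,
$Z$, and $Z^\sharp$ is good, adds the summand $T\cs T'$, and has no
crossing between backward branches. The two ends of $Z$ lie on
different backward arcs.

\subsection{Removing backward arcs}
\label{ssec:remove}

Call a backward arc $A$ of a good front $F$ \textit{removable} if it
runs between two cusps, is embedded, and every backward branch
crossing it is early on it. We now define a good front $E_A(F)$ with
one fewer backward arc.

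Draw $A$ as a horizontal segment with director pointing right. It runs
leftwards, from its initial cusp $p$ to its terminal cusp $q$, and the
forward branches at $p$ and $q$ lie below it. Draw the branches
crossing $A$ vertically, and mark them by their directors: $\dn$ for
early and $\up$ for late. All of the $\up$ branches are forward.

\textit{Step 1.} Drag the $\up$ branches to the left along $A$, across
the $\dn$ branches but not across each other, until the crossings on
$A$ read $\up\cdots\up\dn\cdots\dn$ from left to right. Each exchange
of an adjacent pair $\dn\up$ is a move M4 followed by a move M3. It
creates one crossing just above $A$ and one just below.

\textit{Step 2.} Round off the two cusps, so that $A$ becomes a
forward branch $H$ heading left. Insert a small clockwise curl in $H$,
between the $\up$ branches and the $\dn$ branches. See
Figure~\ref{fig:remove}.

\begin{figure}[ht]
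\centering
\begin{tikzpicture}[>=stealth,scale=1.05]
\draw[thick,dashed] (2,0) -- (-2,0);
\draw[thick] (1.1,-0.9) .. controls (1.3,-0.3) and (1.6,0) .. (2,0);
\draw[thick,->] (-2,0) .. controls (-1.6,0) and (-1.3,-0.3) .. (-1.1,-0.9);
\foreach \x in {-0.85,-0.55} {\draw[->] (\x,-0.9) -- (\x,0.9);}
\foreach \x in {0.55,0.85} {\draw[->] (\x,0.9) -- (\x,-0.9);}
\node[above] at (2,0) {$p$};
\node[above] at (-2,0) {$q$};
\node[above] at (0,0) {$A$};
\draw[->] (2.6,0) -- (3.4,0);
\begin{scope}[xshift=6cm]
\draw[thick,->] (1.1,-0.9) .. controls (1.3,-0.5) and (2,-0.5) .. (2,-0.2)
 .. controls (2,0) and (1.8,0) .. (1.5,0) -- (0.35,0)
 .. controls (-0.4,0) and (-0.35,0.6) .. (0,0.6)
 .. controls (0.35,0.6) and (0.4,0) .. (-0.35,0) -- (-1.5,0)
 .. controls (-1.8,0) and (-2,0) .. (-2,-0.2)
 .. controls (-2,-0.5) and (-1.3,-0.5) .. (-1.1,-0.9);
\foreach \x in {-0.85,-0.55} {\draw[->] (\x,-0.9) -- (\x,0.9);}
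\foreach \x in {0.55,0.85} {\draw[->] (\x,0.9) -- (\x,-0.9);}
\node[above] at (1.5,0) {$H$};
\end{scope}
\end{tikzpicture}
\caption{Step 2 of the removal of a backward arc (dashed). Arrows show
directors.}
\label{fig:remove}
\end{figure}

Both steps take place in an arbitrarily small neighborhood of $A$, and
they leave the other backward arcs fixed.

\begin{proposition}
\label{prop:legendrian}
The fronts $F$ and $E_A(F)$ represent Legendrian isotopic knots.
\end{proposition}

\begin{proof}
Step 1 consists of moves, so we need only consider Step 2. We use
piecewise smooth Legendrian curves built from straight segments and
from arcs of fibers, along which the point is fixed and the director
turns. Their corners can be smoothed in the usual way, also in
families. Draw the forward branches at $p$ and $q$ as segments with
$\varphi=\delta$ and $\varphi=-\delta$ respectively, for a small
$\delta>0$.

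Replace $A$ by a broken line $puvq$, where $u$ and $v$ are at the same
small height above $A$. The segment $pu$ is forward with angle
$\alpha\in[\delta,\pi)$, the segment $uv$ is backward with angle $0$,
and the segment $vq$ is forward with angle $\beta\in(-\pi,-\delta]$.
The director turns from $\delta$ up to $\alpha$ at $p$, from $\alpha$
down to $0$ at $u$, from $0$ down to $\beta$ at $v$, and from $\beta$
up to $-\delta$ at $q$. When $\alpha=\delta$ and $\beta=-\delta$, this
is the original knot up to a small isotopy.

Now move $u$ to the left and $v$ to the right, until they meet at a
point between the $\up$ and $\dn$ branches. The fiber arc at $u$
passes over $\dn$ branches only, and it does not contain their angle
$-\pi/2$. The fiber arc at $v$ passes over $\up$ branches only, and it
does not contain their angle $\pi/2$. The three segments are nearly
horizontal wherever they meet vertical branches. Hence the knot stays
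embedded.

At the end there is no backward segment. The director turns
counterclockwise at $p$ and at $q$, and it turns clockwise by slightly
less than $2\pi$ at $u=v$. Replacing these three fiber arcs by tiny
forward circular arcs gives $E_A(F)$.
\end{proof}

\begin{definition}
A good front is \textit{$d$-layered} if each backward arc runs between
two cusps and has a label in $\{1,\ldots,d\}$, so that whenever a
backward branch $B$ is early on a backward branch $A$, the label of
$A$ is larger than the label of $B$. It is \textit{layered} if it is
$d$-layered for some $d$. We use the same terms for forward coupons.
\end{definition}

In a $d$-layered front, the arcs with label $d$ are removable and
pairwise disjoint, and removing them leaves a $(d-1)$-layered front.
Continuing, we arrive at a plane curve $\Phi(F)$. By
Proposition~\ref{prop:legendrian}, its conormal knot is Legendrian
isotopic to the knot represented by $F$.

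The curve $\Phi(F)$ does not depend on the labels. In fact the arcs
may be removed in any order in which each is removable when its turn
comes. Any two such orders are related by transpositions of
consecutive disjoint arcs, and removals of disjoint arcs commute.

\subsection{Removal and the moves}
\label{ssec:moves}

A move that does not involve $A$ commutes with $E_A$. The next two
propositions treat the moves that do involve $A$, apart from
tangencies.

\begin{proposition}
\label{prop:key}
Let $F$ and $F'$ be good fronts related by a move {\rm M2} or {\rm M3}
involving an arc $A$ that is removable in both. Then $E_A(F)$ and
$E_A(F')$ are related by moves {\rm M2}, {\rm M3}, {\rm M4} that
neither create nor destroy a crossing between backward branches. No
tangency in this sequence involves a backward branch if the original
move is one of the following:
\begin{enumerate}
\item[(i)] a crossing or cusp, both of whose branches are early on
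$A$, passes through $A$;
\item[(ii)] the terminal cusp of $A$ passes through a forward branch;
\item[(iii)] any move, if $A$ meets only forward branches in both $F$
and $F'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $A$ is embedded in both fronts, it takes part in the move only
once. Suppose first that a crossing or a cusp passes through $A$.

Assume that its two branches have the same mark. This is always so for
a cusp, and then the mark is $\dn$, since one branch is backward. The
two branches stay adjacent in Step 1, and each branch with the other
mark crosses both of them or neither. So the crossing or cusp can
slide through the branches that cross it above $H$, then through $H$,
and then through the branches that cross it below $H$. This uses only
M2 and M3.

Otherwise we have a crossing of an $\up$ branch with a $\dn$ branch.
In one of the two fronts they meet $A$ in the order $\dn\up$. We may
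begin Step 1 for that front by exchanging them. The result is the
other front with an extra bigon between these two branches, outside
the region used by the rest of Step 1. A move M4 deletes the bigon.

Now suppose that $q$ passes through a branch $S$, where $S$ misses $A$
near $q$ in $F$ and crosses it in $F'$. If $S$ is late, then Step 1
does not move it. It crosses the rounded cusp twice, and at the tip of
the rounded cusp the director points down. So a move M4 deletes these
two crossings.

Let $S$ be early. In $E_A(F')$, the branch $S$ runs to the right above
$H$ across all of the $\up$ branches. It crosses $H$ just to the right
of the curl, runs back to the left below $H$ across the $\up$
branches, and then crosses the forward branch leaving $q$. By an
ambient isotopy, slide this last crossing around the rounded cusp onto
$H$. Then move it to the right past the $\up$ branches by moves M3.

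Now $S$ dips below $H$ only underneath the curl, where its director
points left. Lift it through the crossing of the curl by M3, and off
the top of the curl by M4. The latter is allowed because at the top of
the curl the director points right. What remains of $S$ is a finger
above $H$ that crosses each $\up$ branch twice and has director
pointing down at its tip. Retracting it by moves M4 gives $E_A(F)$.
All of these tangencies are between $S$ and forward branches.

The cusp $p$ is treated by reflecting in a vertical line and reversing
orientation, which preserves the construction of $E_A$ and exchanges
$\up$ with $\dn$. In particular, if $p$ passes through an early
branch, then $E_A$ changes by a single tangency between that branch
and the rounded cusp.

In every move used, at most one of the two objects passing each other
contains a backward branch, and this gives the claim about crossings.
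The statements about (i), (ii), and (iii) can be read off from the
cases above.
\end{proof}

\begin{proposition}
\label{prop:swallowtail}
Let $F$ be layered, and let $F'$ be obtained by adding a good
swallowtail to a forward branch or to a removable arc. Then $F'$ is
layered, and $\Phi(F')$ is safely homotopic to $\Phi(F)$.
\end{proposition}

\begin{proof}
If the branch is forward, the new backward arc has no crossings.
Removing it leaves a counterclockwise loop with a clockwise curl on
its outside. The two crossings bound a bigon whose sides have opposite
directions, and a move M4 deletes it.

Now let the swallowtail $l_2\sigma_1r_2$ lie on a removable arc $A$.
It divides $A$ into an arc $A_1$ ending at a cusp $q_1$, a forward arc
$M$, and an arc $A_2$ beginning at a cusp $p_2$. The last crossing on
$A_1$ is with $A_2$, which is early on $A_1$. So $F'$ is layered, and
we can remove $A_1$ and then $A_2$.

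In $E_{A_1}(F')$, each late branch $S$ of $A_1$ has been dragged
across $A_2$. It crosses $A_2$ below $H$, then $H$ to the left of the
curl, and then $A_2$ above $H$. Slide its crossing with $H$ around the
rounded cusp $q_1$ and along $M$. Then $S$ crosses $A_2$ and $M$ next
to $p_2$, where it is early on $A_2$, and a move M2 deletes these two
crossings. Do this for all such $S$, starting with the leftmost, and
call the result $G$. By the proof of Proposition~\ref{prop:key},
$E_{A_2}E_{A_1}(F')$ and $E_{A_2}(G)$ differ by tangencies between
forward branches.

In $G$, no other branch meets the loop formed by the end of $H$, the
arc $M$, and the beginning of $A_2$. The first crossing on $A_2$ is
with $H$, which is early. Next come the late branches of $A_1$ in
their original order, and then the original crossings of $A_2$. Hence
$E_{A_2}(G)$ is $E_A(F)$ with one extra counterclockwise loop carrying
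a clockwise curl, and a move M4 deletes it as before. All of these
tangencies commute with the removal of the other arcs.
\end{proof}

For a layered forward coupon $W$, removing the backward arcs gives a
long curve, which we denote by $[W]$. We abbreviate $[Z^\sharp]$ to
$[Z]$.

\begin{proposition}
\label{prop:central}
If $W$ is a $1$-layered forward coupon, then the safe homotopy class
of $C\cs[W]$ depends only on that of $C$, and not on where $[W]$ is
inserted.
\end{proposition}

\begin{proof}
We have $C\cs[W]=\Phi(C+W)$. Sliding $W$ through a crossing of $C$ is
a sequence of moves M2 and M3 through $1$-layered fronts. Each move
involves at most one backward arc, so by Proposition~\ref{prop:key} it
changes $\Phi$ by a safe homotopy. Thus the point of insertion does
not matter. Given a move of $C$, we can now put $[W]$ outside the disk
where the move takes place.
\end{proof}

This applies to $[Y]$ and $[Z]$, and shows that the two operations
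commute. We define
\[
J=[Y]\cs[Z].
\]
By Proposition~\ref{prop:legendrian}, $K(C\cs J)=K(C)\cs\Lambda$.

Let $\SS$ be the set of formal expressions $C\cs[Y]^m\cs[Z]^n$ with
$m,n\in\Z$, where two expressions are identified if they become safely
homotopic curves when the same large number is added to all of their
exponents. The operations $\cs[Y]$ and $\cs[Z]$ are invertible on
$\SS$. Two plane curves are equal in $\SS$ exactly when they are
stably safely homotopic.

\subsection{Cutters}
\label{ssec:cutters}

Cutters let us avoid tangencies with backward arcs.

\begin{proposition}
\label{prop:needle}
Let $F$ and $F'$ be related by a tangency {\rm M4} between a backward
branch $A$ and a branch $B$. Insert a cutter in $A$ at the point of
tangency. Then $F+Z$ and $F'+Z$ are related by moves {\rm M2},
{\rm M3}, {\rm M4} in which $B$ passes over the cutter, and $B$ is
never tangent to a backward branch.
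\end{proposition}

\begin{proof}
Choose coordinates in which $A$ is the $x$-axis with director pointing
right, and $B$ moves through the parabolas $z=\pm(x^2+c)$, with $c$
going from $1$ to $-1$. The directors of $B$ point left. The two signs
are handled in the same way, so take the plus sign. Put the cutter in
a small box around the origin.

The backward arcs of $Z$ are pairwise disjoint graphs, and the two
ends of $Z$ lie on different arcs. Hence there is a smooth function
$m(x,z)$, equal to $2x$ away from the box, that differs from the slope
at every point of these arcs, cusps included. To construct it, take
$m$ less than the slope along the arc containing the left end, and
greater than the slope along the others.

Move $B$ through the solutions of $dz/dx=m(x,z)$ instead of the
parabolas, cutting off the motion far above the $x$-axis. These curves
are transverse to the backward arcs. Any tangency with a forward arc
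of $Z$ is a move M4, because $Z$ is flat and the directors of $B$
point left. A small perturbation makes the family generic.
\end{proof}

\begin{proposition}
\label{prop:induction}
The following hold in $\SS$ for every $d\geq0$.
\begin{enumerate}
\item[($A_d$)] If $F$ and $F'$ are $d$-layered with the same labels,
and are related by {\rm M2}, {\rm M3}, or {\rm M4}, then
$\Phi(F)=\Phi(F')$.
\item[($B_d$)] If $F$ is $d$-layered, and a cutter is inserted in any
backward arc, then $\Phi(F+Z)=\Phi(F)\cs[Z]$.
\end{enumerate}
\end{proposition}

Note that $F+Z$ is $d$-layered: give the new arcs the label of the arc
that was cut.

\begin{proof}
A $0$-layered front is a plane curve, so the case $d=0$ is clear.
Assume ($A_{d-1}$) and ($B_{d-1}$).

\textit{First, $(A_d)$ holds for every move other than a tangency with
an arc of label $d$.} The arcs of label $d$ are pairwise disjoint in
both fronts, so the move involves at most one of them. Remove all of
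them. By Proposition~\ref{prop:key}, the results are related by moves
through $(d-1)$-layered fronts, and ($A_{d-1}$) applies.

\textit{Second, $(B_d)$ holds.} If the arc that is cut has label less
than $d$, remove the arcs of label $d$ and apply ($B_{d-1}$). So
suppose that it has label $d$. Slide the cutter along this arc until
it is next to the terminal cusp. This uses moves M2 and M3 through
$d$-layered fronts, so by the first step it does not change $\Phi$.

Near the cusp the front is now $l_1Z_1$, where the subscript indicates
the strand carrying $Z$. Add a good swallowtail just to the right of
$Z$. By Proposition~\ref{prop:swallowtail}, this does not change
$\Phi$. Then slide $Z$ through the new crossing and apply
\eqref{eq:slide}:
\begin{equation}
\label{eq:sharp}
l_1Z_1\,l_2\sigma_1r_2\ \longleftrightarrow\
l_1l_2\sigma_1\,Z_2r_2\ \longleftrightarrow\
l_1l_3\sigma_2\sigma_3\sigma_1\,Z_2r_2\ \longleftrightarrow\
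l_1l_2\sigma_3\,Z_2r_2 .
\end{equation}
The last front is $F+Z^\sharp$, with $Z^\sharp$ on the forward branch
leaving the cusp. Its image under $\Phi$ is $\Phi(F)\cs[Z]$.

Let $A_1$ be the backward arc that enters these pictures from the
right. It is removable throughout \eqref{eq:sharp}. In the first and
third transitions, only crossings and cusps whose branches are early
on $A_1$ pass through $A_1$. In the second, the terminal cusp of $A_1$
passes through a forward branch. These are cases (i) and (ii) of
Proposition~\ref{prop:key}. So after $A_1$ is removed, the four fronts
are related by moves that include no tangency with a backward arc.

The other backward arcs in these pictures cross no backward arc except
$A_1$. We may therefore give them the label $d$, and then the fronts
with $A_1$ removed are all $d$-layered. By the first step, $\Phi$ is
constant along \eqref{eq:sharp}.

\textit{Third, $(A_d)$ holds for a tangency with an arc of label $d$.}
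The other branch is forward, since otherwise each of the two arcs
would be early on the other at one of the two crossings. By
Proposition~\ref{prop:needle} and the first step,
$\Phi(F+Z)=\Phi(F'+Z)$. By ($B_d$), this says that
$\Phi(F)\cs[Z]=\Phi(F')\cs[Z]$, and we can cancel $[Z]$ in $\SS$.
\end{proof}

Using ($A_d$), the proof of Proposition~\ref{prop:central} now shows
that $\cs[W]$ is a well defined operation on $\SS$ for every layered
forward coupon $W$, and that these operations commute.

Any good front $F$ can be made layered by inserting cutters. Indeed,
put at least one cutter on each backward edge, where the edges are the
pieces into which the crossings and cusps divide $F$. Then each
backward arc has at most one crossing with a backward branch, and two
labels suffice. If $\widetilde F$ is a layered front obtained from $F$
by inserting $k$ cutters, set
\[
\Psi(F)=\Phi(\widetilde F)\cs[Z]^{-k}\in\SS .
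\]
This is independent of the cutters: given two choices, insert both
sets and apply ($B_d$). Clearly $\Psi(C)=C$ for a plane curve $C$, and
$\Psi(F+Z)=\Psi(F)\cs[Z]$. If $W$ is a layered forward coupon, then
\begin{equation}
\label{eq:coupon}
\Psi(F+W)=\Psi(F)\cs[W],
\end{equation}
since removing the arcs of $W$ commutes with removing the others.

\begin{proposition}
\label{prop:good}
If two good fronts are related by any of the moves {\rm M1--M4}, then
they have the same image under $\Psi$.
\end{proposition}

\begin{proof}
Outside the disk where the move takes place, put a cutter on every
backward edge, including the edges that enter the disk. The backward
arcs that meet the disk then cross no backward branches outside it.
For M1, the claim follows from Proposition~\ref{prop:swallowtail}.

For the other moves, it follows from ($A_d$) whenever the backward
branches in the disk can be labeled compatibly with both pictures.
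This is clear if there is at most one such branch, or if there are two
and they cross at most once. It also holds for three backward branches
whose directors lie in an open half-plane, since we can order them by
angle. Two cases remain.

The first is a tangency of two backward branches. Insert a cutter and
apply Proposition~\ref{prop:needle}. Each resulting triple point
involves a forward branch of the cutter, and so does each tangency. So
all of the resulting moves have been treated already, and we can
cancel $[Z]$.

The second is a triple point of three backward branches whose
directors lie in no half-plane. Draw them as a vertical braid with
directors $\up\dn\up$. The move is the composite
\[
\sigma_2\sigma_1\sigma_2\ \longleftrightarrow\
\sigma_1(\sigma_1\sigma_2\sigma_1)\sigma_2\ \longleftrightarrow\
\sigma_1(\sigma_2\sigma_1\sigma_2)\sigma_2\ \longleftrightarrow\
\sigma_1\sigma_2\sigma_1 .
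\]
The outer steps are moves M4. The middle step is a triple point of
branches $\dn\up\up$, whose directors do lie in an open half-plane.
\end{proof}

It follows that for any good backward coupon $W$,
\begin{equation}
\label{eq:backward}
\Psi(F+W)=\Psi(F+W^\sharp).
\end{equation}
To see this, slide $W$ to the terminal cusp of its arc, first creating
a good swallowtail if there is no cusp, and use \eqref{eq:sharp} with
$W$ in place of $Z$.

\subsection{Proofs of the theorems}
\label{ssec:proof}

Let $F$ be any front with $r=0$. It has an even number $2b$ of bad
cusps, of which $b$ are replaced by $Q$ in $F^+$ and $b$ by $Q'$.
Define
\[
\Theta(F)=\Psi(F^+)\cs[Y]^{-b}\in\SS .
\]

\begin{proposition}
\label{prop:invariant}
The element $\Theta(F)$ depends only on the Legendrian isotopy class
of the knot represented by $F$.
\end{proposition}

\begin{proof}
A move that involves no bad cusp is also a move of $F^+$. If a bad
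cusp passes through a branch, then $F^+$ changes by a sequence of
moves M2 and M3. In both cases Proposition~\ref{prop:good} applies.

The birth of a bad swallowtail increases $b$ by one. If it occurs on a
forward branch, then $F^+$ is replaced by $F^++Y$, and $\Theta$ is
unchanged by \eqref{eq:coupon}.

If it occurs on a backward branch, then $F^+$ is replaced by $F^++X$,
where $X$ is the backward coupon $(l_1\sigma_2r_1)^+$. The coupon
$X^\sharp$ is layered, as it has just one crossing between backward
branches, and these lie on different arcs. By \eqref{eq:backward} and
\eqref{eq:coupon}, $\Psi(F^++X)=\Psi(F^+)\cs[X^\sharp]$. It remains to
show that $\cs[X^\sharp]$ and $\cs[Y]$ are the same operation on
$\SS$.

Let $C$ be a plane curve, and add a bad swallowtail to it. At the bad
left cusp of this swallowtail, the upper branch is forward and the
lower branch is backward. Next to this cusp, add a second bad
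swallowtail, either on the upper or on the lower branch. The two
results are locally $l_1l_2\sigma_1r_2$ and $l_1l_2\sigma_3r_2$, and by
\eqref{eq:slide} they differ by two moves M2. By the first paragraph,
their good versions have the same image under $\Psi$. That is,
\[
C\cs[Y]\cs[Y]=C\cs[Y]\cs[X^\sharp].
\]
Since $C$ is arbitrary, the operations commute, and $\cs[Y]$ and
$\cs[Z]$ are invertible on $\SS$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The curve $J$ and its first two properties were given in
Section~\ref{ssec:moves}. For a plane curve $C$ we have $\Theta(C)=C$.
So if $K(C_0)$ and $K(C_1)$ are Legendrian isotopic, then $C_0=C_1$ in
$\SS$ by Proposition~\ref{prop:invariant}. This is (a).

For (b), take a front $F$ of $K$, with $2b$ bad cusps. Insert $k$
cutters in $F^+$ to obtain a layered front $\widetilde F$. We can
arrange that $b+k$ is even: add one more cutter if necessary, after
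creating a good swallowtail if there is no backward arc. By
Proposition~\ref{prop:legendrian}, the plane curve
$\Phi(\widetilde F)$ has conormal knot
\[
K\cs(T\cs T')^{b+k}=K\cs\Lambda^{(b+k)/2}.
\]
Adding copies of $J$ gives all larger exponents.
\end{proof}

Theorem~\ref{thm:cancel} follows from Theorem~\ref{thm:main} and the
next result.

\begin{proposition}
\label{prop:cancel}
Let $K$ and $K'$ be Legendrian knots in $ST^*\R^2$, where $K$ is not a
stabilization. If $K\cs\Lambda^N$ and $K'\cs\Lambda^N$ are Legendrian
isotopic, then so are $K$ and $K'$.
\end{proposition}

\begin{proof}
We use the theorem of Etnyre and Honda \cite[Theorem~3.4]{bib:EH2}. In
a tight contact $3$-manifold, the Legendrian knots in a composite knot
type correspond bijectively to tuples of Legendrian representatives of
the prime summands, modulo two operations: moving a stabilization from
one entry to another, and permuting entries of the same knot type.

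Form a tuple for $K\cs\Lambda^N$ from a tuple for $K$ and $2N$ copies
each of $T$ and $T'$. No entry is a stabilization, because $K$ is not
one and the trefoils have maximal $tb$. So the only equivalent tuples
are its permutations. The tuple formed in the same way from $K'$ is
therefore a permutation of it. Deleting $2N$ copies each of $T$ and
$T'$ from both shows that $K$ and $K'$ have the same summands.
\end{proof}

We close by noting that every construction in the proof of
Theorem~\ref{thm:main} takes place near a point or an embedded arc of
a front. The theorem thus holds, with the same $J$, for curves on any
oriented surface, where $r$ is the signed count of bad cusps.

\begin{thebibliography}{99}

\bibitem{bib:AG}
D.~\'Alvarez-Gavela, The simplification of singularities of Lagrangian
and Legendrian fronts, \textit{Invent. Math.} \textbf{214} (2018),
641--737.

\bibitem{bib:Ar1}
V.~I.~Arnold, Plane curves, their invariants, perestroikas and
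classifications, in \textit{Singularities and Bifurcations}, Adv.
Soviet Math. \textbf{21}, Amer. Math. Soc., 1994, 33--91.

\bibitem{bib:Ar2}
V.~I.~Arnold, \textit{Topological Invariants of Plane Curves and
Caustics}, University Lecture Series \textbf{5}, Amer. Math. Soc.,
1994.

\bibitem{bib:Che}
Yu.~Chekanov, Differential algebra of Legendrian links,
\textit{Invent. Math.} \textbf{150} (2002), 441--483.

\bibitem{bib:CGM}
S.~Chmutov, V.~Goryunov, and H.~Murakami, Regular Legendrian knots and
the HOMFLY polynomial of immersed plane curves, \textit{Math. Ann.}
\textbf{317} (2000), 389--413.

\bibitem{bib:EH1}
J.~Etnyre and K.~Honda, Knots and contact geometry I: torus knots and
the figure eight knot, \textit{J. Symplectic Geom.} \textbf{1} (2001),
63--120.

\bibitem{bib:EH2}
J.~Etnyre and K.~Honda, On connected sums and Legendrian knots,
\textit{Adv. Math.} \textbf{179} (2003), 59--74.

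\bibitem{bib:FT}
D.~Fuchs and S.~Tabachnikov, Invariants of Legendrian and transverse
knots in the standard contact space, \textit{Topology} \textbf{36}
(1997), 1025--1053.

\bibitem{bib:Gor}
V.~Goryunov, Finite order invariants of framed knots in a solid torus
and in Arnold's $J^+$-theory of plane curves, in \textit{Geometry and
Physics (Aarhus, 1995)}, Dekker, 1997, 549--556.

\bibitem{bib:Ng}
L.~Ng, Plane curves and contact geometry, arXiv:math/0503162.

\bibitem{bib:Ng2}
L.~Ng, A Legendrian Thurston--Bennequin bound from Khovanov homology,
\textit{Algebr. Geom. Topol.} \textbf{5} (2005), 1637--1653.

\bibitem{bib:NT}
L.~Ng and L.~Traynor, Legendrian solid-torus links,
\textit{J. Symplectic Geom.} \textbf{2} (2004), 411--443.

\bibitem{bib:Vog}
P.~Vogel, Representation of links by braids: a new algorithm,
\textit{Comment. Math. Helv.} \textbf{65} (1990), 104--113.

\end{thebibliography}

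\end{document}
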